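# The asymptotic lower bound for optimal tracking, from Hahn–Banach and Itô's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Rosenbaum and Tankov showed that the cost of tracking an Itô process under small frictions is asymptotically at least the time integral of the value of a linear program. We give a short proof. Jumps can repair any imbalance in the constraint of the program, so the algebraic Hahn–Banach theorem produces a smooth approximate dual solution. Itô's formula for this function gives the bound directly in probability.

## 1. The theorem

The target is an $\mathbb R^d$-valued process $dX^\circ_t=b_t\,dt+\sqrt{a_t}\,dW_t$ on $[0,T]$, with $a,b$ predictable and $\int_0^T|b_t|\,dt<\infty$. The matrix $a$ and four random weights form a continuous process
$$\theta_t=(a_t,r_t,l_t,k_t,h_t)\in\Theta:=\{\text{symmetric positive definite matrices}\}\times(0,\infty)^4 .$$

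A *strategy* consists of a progressive process $u$ with $\int_0^T|u_t|\,dt<\infty$, stopping times $\tau_1<\tau_2<\cdots\to\infty$, and $\mathcal F_{\tau_j}$-measurable jumps $\xi_j\in\mathbb R^d$. Its tracking error and cost are
$$X_t=-X_t^\circ+\int_0^tu_s\,ds+\sum_{0<\tau_j\le t}\xi_j,$$
$$J^\varepsilon=\int_0^T\big(r_tD(X_t)+\varepsilon^{\beta_Q}l_tQ(u_t)\big)dt+\sum_{0<\tau_j\le T}\big(\varepsilon^{\beta_F}k_{\tau_j}F(\xi_j)+\varepsilon^{\beta_P}h_{\tau_j}P(\xi_j)\big).$$
The functions $D,Q,F,P:\mathbb R^d\to[0,\infty)$ are Borel and positively homogeneous of degrees $\zeta_D>0$, $\zeta_Q>1$, $0$ and $1$. The exponents satisfy
$$\frac{\beta_Q}{\zeta_D+\zeta_Q}=\frac{\beta_F}{\zeta_D+2}=\frac{\beta_P}{\zeta_D+1}=:\beta>0. \tag{1}$$

For $\theta=(a,r,l,k,h)$ put
$$A^af(x,u)=\tfrac12\,a:\nabla^2f(x)+u\cdot\nabla f(x),\qquad Bf(x,\xi)=f(x+\xi)-f(x).$$
A *pair* $\pi=(\mu,\rho)$ consists of finite nonnegative measures $\mu(dx,du)$ on $\mathbb R^d\times\mathbb R^d$ and $\rho(dx,d\xi)$ on $\mathbb R^d\times(\mathbb R^d\setminus\{0\})$. Its cost is
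$$c(\pi)=\int\big(rD(x)+lQ(u)\big)\,d\mu+\int\big(kF(\xi)+hP(\xi)\big)\,d\rho .$$
It is *feasible* if $\mu$ has total mass $|\mu|=1$ and
$$\int A^a\psi\,d\mu+\int B\psi\,d\rho=0\qquad\text{for all }\psi\in C_c^2(\mathbb R^d). \tag{2}$$
Let $I(\theta)$ be the infimum of $c$ over feasible pairs. As in [1], assume that $I$ is measurable. (This is usually automatic; see Remark 5.)

Call a cost function *definite* if it is positive away from the origin.

**Theorem** ([1, Theorem 2.1]). *Assume one of the following.*

- **(A)** *$D$ is continuous and definite.*
- **(B)** *All four costs are lower semicontinuous, $D,Q,F$ are definite, and either $P$ is definite or $D$ is locally bounded.*

*Then for every family of strategies indexed by $\varepsilon$, and every $\delta>0$,*
$$\lim_{\varepsilon\to0}\mathbb P\Big[\varepsilon^{-\beta\zeta_D}J^\varepsilon>\int_0^TI(\theta_t)\,dt-\delta\Big]=1. \tag{3}$$

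**The hypotheses.** The statement in [1] lists only homogeneity of the costs, but its proof uses more. It uses lower semicontinuity, and definiteness of $D,Q,F$ for tightness. It also needs long jumps to be rare. Definiteness of $P$ ensures this, and without it the key lemma of [1] can fail (Remark 6).

Condition (B) covers this whole setting. Condition (A) covers the model costs of [1]: positive definite quadratic $D$ and $Q$, with $F=\sum_iF_i\mathbf 1_{\xi^i\ne0}$ and $P=\sum_iP_i|\xi^i|$, including $P=0$. Among lower semicontinuous costs with $D,Q,F$ definite, we leave out only the case where $D$ is unbounded on the unit sphere and $P$ also vanishes in some direction. The argument of [1] does not establish that case either.

### Previous work

To my knowledge, the only general proof is that of [1, Section 6 and Appendices C, D], which builds on Kurtz–Stockbridge [3] and Kushner–Martins [4]. It proceeds as follows.

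1. Localize, remove the drift by Girsanov's theorem, and average over shrinking time windows.
2. Prove tightness of random occupation measures on a compactified space.
3. Extract stable limits, and identify them by uniform integrability and disintegration.
4. Convert weighted bounds in expectation into a bound in probability.

Earlier bounds for discrete hedging, obtained from inequalities specific to that problem, are due to Fukasawa [5] and Gobet–Landon [6]. Soner–Touzi [7] treat a related Markovian problem by viscosity methods. Sharpness of (3) in examples is proved in [2]. Autran [8] has recently treated fractional Brownian targets under proportional costs, in expectation.

### What is new

Sections 2 and 3 prove the theorem under (A) with none of the four steps above. They use no compactness of measures, no dynamic programming and no PDE theory. The main step is the construction in Lemma 2.

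This proof also gives more. It needs no semicontinuity or definiteness of $Q,F,P$ and no continuity of $b$, and it handles purely fixed jump costs with no extra work. Two supplements treat discontinuous $D$ (Section 4) and the other control types of [1] (Section 5).

Several ideas are classical. Duality between occupation measures and smooth subsolutions is due, for diffusions, to Fleming–Vermes [9]. Mollifying subsolutions is familiar from Krylov [10]. The function $\eta^2f(x/\eta)$ below is the usual corrector from homogenization, as in [7]. Explicit subsolutions appear in [1, Section 8], where they are used to evaluate $I$ in examples.

## 2. Certificates

Let $C_b^2$ be the space of $C^2$ functions that are bounded together with their first two derivatives. Say that $f\in C_b^2$ *certifies $\lambda$ at $\theta$* if, for all $x,u,\xi\in\mathbb R^d$,
$$A^af(x,u)+rD(x)+lQ(u)\ge\lambda, \tag{4}$$
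$$Bf(x,\xi)+kF(\xi)+hP(\xi)\ge0. \tag{5}$$
We show that every $\lambda<I(\theta)$ has a certificate.

Fix $\theta$ and write $A=A^a$. Let $V=\{g\in C_c(\mathbb R^d):\int g=0\}$. Say that a pair has *source* $g\in V$ if it has bounded support and finite cost, and
$$\int A\psi\,d\mu+\int B\psi\,d\rho=\int\psi g\,dx\qquad\text{for all }\psi\in C_c^2 .$$
Sources and costs are additive and positively homogeneous in the pair.

**Lemma 1.** *Every $g\in V$ is the source of a pair $(0,\rho)$ with cost at most*
$$C(k+h)(1+\operatorname{diam}\operatorname{supp}g)\,\|g\|_1,$$
*where $C$ depends only on $d,F,P$.*

*Proof.* Assume $g\ne0$, and give $(x,y)$ the weight $g^-(x)g^+(y)\,dx\,dy/\|g^+\|_1$. Travel from $x$ to $y$ by changing one coordinate at a time. Let $\rho$ record the starting point and displacement of each nonzero jump, with this weight.

The values of $B\psi$ along the trip sum to $\psi(y)-\psi(x)$, so $\int B\psi\,d\rho=\int\psi g$. The total weight is $\|g\|_1/2$. By homogeneity, each of the at most $d$ jumps costs at most
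$$k\max_{i,\pm}F(\pm e_i)+h\,(\operatorname{diam}\operatorname{supp}g)\max_{i,\pm}P(\pm e_i).\qquad\square$$

In particular, **$I$ is finite and locally bounded on $\Theta$** whenever $D$ is bounded on some ball. Indeed, take a smooth probability density $\phi$ supported in that ball. The pair $(\phi\,dx\otimes\delta_0,0)$ has source $\frac12a:\nabla^2\phi$, and cancelling this source by Lemma 1 gives a feasible pair.

For a probability density $\phi\in C_c^\infty(\mathbb R^d)$, write $\phi_x=\phi(\cdot-x)$ and $D^\phi(x)=\int D(y)\phi_x(y)\,dy$.

**Lemma 2.** *Suppose that $D$ is locally bounded and tends to infinity at infinity. For every $\phi$ and every $\lambda<I(\theta)$, some function in $C_b^2$ satisfies (4) and (5) with $D^\phi$ in place of $D$.*

*Proof.* **Hahn–Banach.** Write $I=I(\theta)$ and define on $V$
$$p(g)=\inf\{c(\pi)-I|\mu| : \pi=(\mu,\rho)\text{ has source }g\}.$$
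A pair with source $0$ satisfies $c(\pi)\ge I|\mu|$. This is trivial if $\mu=0$, and otherwise $\pi/|\mu|$ is feasible. Hence $p(0)=0$.

Lemma 1 gives $p(g)<\infty$. It also gives $p(g)>-\infty$: adding its pair $\pi'$ with source $-g$ shows that $p(g)\ge-c(\pi')$. So $p$ is a finite sublinear functional, and the Hahn–Banach theorem gives a linear map $L:V\to\mathbb R$ with $L\le p$. By Lemma 1 applied to $\pm g$,
$$|L(g)|\le C(k+h)(1+\operatorname{diam}\operatorname{supp}g)\,\|g\|_1. \tag{6}$$

Set
$$f(x)=L(\phi_0-\phi_x).$$
The difference quotients in $x$ of $\phi_x$, and of its derivatives, converge in $L^1$ with supports in a common ball. By (6), $f$ is therefore smooth, with $\partial^\alpha f(x)=-L(\partial_x^\alpha\phi_x)$ for $|\alpha|\ge1$. Each of these derivatives is bounded, because the right side of (6) is translation invariant.

Now apply $L\le p$ to two pairs. The pair $(\phi_x\,dy\otimes\delta_u,\,0)$ has source $g=\frac12a:\nabla_x^2\phi_x+u\cdot\nabla_x\phi_x$, by integration by parts. Thus
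$$-Af(x,u)=L(g)\le rD^\phi(x)+lQ(u)-I. \tag{7}$$
For $\xi\ne0$, the pair $(0,\,\phi_x\,dy\otimes\delta_\xi)$ has source $\phi_{x+\xi}-\phi_x$. Thus
$$-Bf(x,\xi)=L(\phi_{x+\xi}-\phi_x)\le kF(\xi)+hP(\xi).$$
These are the required inequalities, at level $I$. It remains to make $f$ bounded.

**Truncation.** Let $f_N=\chi_N\circ f\in C_b^2$, where $\chi_N(t)=N\arctan(t/N)$. Since $0<\chi_N'\le1$, we have $Bf_N\ge\min(Bf,0)$, so $f_N$ satisfies (5).

Put $\sigma=\chi_N'\circ f$. Since $|\chi_N''|\le1/N$ and $\nabla f$ is bounded, $Af_N\ge\sigma Af-C'/N$. With (7) this gives
$$Af_N+rD^\phi+lQ\ \ge\ \sigma I+(1-\sigma)rD^\phi-\frac{C'}N\ \ge\ I-(1-\sigma)(I-rD^\phi)^+-\frac{C'}N .$$
The function $(I-rD^\phi)^+$ is bounded and has bounded support, on which $\sigma\to1$ uniformly. So $f_N$ works for large $N$. $\square$

**Lemma 3.** *Assume (A). If $\lambda<I(\theta_0)$, then a single function certifies $\lambda$ at every $\theta$ in a neighbourhood of $\theta_0=(a_0,r_0,l_0,k_0,h_0)$.*

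*Proof.* Choose $\lambda'\in(\lambda,I(\theta_0))$, and then $\kappa\in(0,1)$ such that $\lambda'':=\kappa^2\lambda'-r_0(1-\kappa)>\lambda$.

By (A) and homogeneity, $D(x+y)/D(x)\to1$ as $|x|\to\infty$, uniformly in $|y|\le1$. Also, $D$ is uniformly continuous on balls. So if $\phi$ is supported close enough to $0$,
$$\kappa D^\phi\le D+1-\kappa\quad\text{on }\mathbb R^d .$$

Take $f$ from Lemma 2 for $\theta_0,\phi,\lambda'$, and let $w=\kappa^2f$. Near $\theta_0$, each of the four weights is at least $\kappa$ times its value at $\theta_0$. There $w$ satisfies (5), and
$$A^{a_0}w+rD+lQ\ \ge\ \kappa^2\big(A^{a_0}f+r_0D^\phi+l_0Q\big)-r_0(1-\kappa)\ \ge\ \lambda''.$$
Since $\nabla^2w$ is bounded, $|A^aw-A^{a_0}w|\le\lambda''-\lambda$ for $a$ near $a_0$. This gives (4). $\square$

## 3. Certificates give the lower bound

**Proposition 4.** *Let $\Lambda:\Theta\to[0,\infty)$ be measurable and locally bounded. Suppose that whenever $\lambda<\Lambda(\theta_0)$, a single function certifies $\lambda$ on a neighbourhood of $\theta_0$. Then (3) holds with $\Lambda$ in place of $I$.*

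*Proof.* **One interval.** Put $\eta=\varepsilon^\beta$, $Z=X/\eta$, $v=\eta u$ and $z_j=\xi_j/\eta$. By homogeneity and (1), $\varepsilon^{-\beta\zeta_D}J^\varepsilon=K^\varepsilon(0,T]$, where
$$K^\varepsilon(s,t]=\int_s^t\big(r_qD(Z_q)+l_qQ(v_q)\big)dq+\eta^2\sum_{s<\tau_j\le t}\big(k_{\tau_j}F(z_j)+h_{\tau_j}P(z_j)\big).$$

For $f\in C_b^2$ let
$$R_t^\varepsilon(f)=\eta^2f(Z_t)+\eta\int_0^t\nabla f(Z_{q-})\cdot dX_q^\circ .$$
The first term is at most $C\eta^2$ in absolute value. The second has drift at most $C\eta\int_0^T|b_q|\,dq$ and quadratic variation at most $C\eta^2\int_0^T\operatorname{tr}a_q\,dq$. Hence, whatever the strategies,
$$\|R^\varepsilon(f)\|:=\sup_{t\le T}|R_t^\varepsilon(f)|\to0\quad\text{in probability}. \tag{8}$$

Itô's formula reads
$$R_t^\varepsilon(f)-R_s^\varepsilon(f)=\int_s^tA^{a_q}f(Z_q,v_q)\,dq+\eta^2\sum_{s<\tau_j\le t}Bf(Z_{\tau_j-},z_j).$$
So, on the event that $f$ certifies $\lambda$ at $\theta_q$ for every $q\in[s,t]$,
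$$K^\varepsilon(s,t]\ge\lambda(t-s)-2\|R^\varepsilon(f)\|. \tag{9}$$

**Adding intervals.** For each rational $\lambda>0$, cover $\{\Lambda>\lambda\}$ by countably many open sets, on each of which one function certifies $\lambda$. This is possible because $\Theta$ is second countable. List all the resulting triples as $(U_i,\lambda_i,f_i)_{i\ge1}$, starting with the trivial triple $(\Theta,0,0)$. Then $\sup\{\lambda_i:\theta\in U_i\}\ge\Lambda(\theta)$ for every $\theta$.

Divide $(0,T]$ into $n$ equal intervals. On each interval $(s,t]$, define the random step function $\Lambda_n$ by
$$\Lambda_n=\max\{\lambda_i:\ i\le n,\ \theta_q\in U_i\text{ for all }q\in[s,t]\}.$$
Summing (9) gives
$$K^\varepsilon(0,T]\ \ge\ \int_0^T\Lambda_n(t)\,dt-2n\max_{i\le n}\|R^\varepsilon(f_i)\|. \tag{10}$$

The path $\theta$ is continuous and the $U_i$ are open, so $\liminf_n\Lambda_n(t)\ge\Lambda(\theta_t)$ for every $t$. By Fatou's lemma, almost surely,
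$$\liminf_n\int_0^T\Lambda_n(t)\,dt\ \ge\ \int_0^T\Lambda(\theta_t)\,dt=:S<\infty .$$
By (8) and (10), for each $n$,
$$\limsup_{\varepsilon\to0}\mathbb P\big[K^\varepsilon(0,T]\le S-\delta\big]\le\mathbb P\Big[\int_0^T\Lambda_n(t)\,dt\le S-\delta/2\Big].$$
The right side tends to $0$ as $n\to\infty$. $\square$

Lemma 3 and Proposition 4 with $\Lambda=I$ **prove the theorem under (A)**.

## 4. Discontinuous deviation penalties

This section is needed only when $D$ is discontinuous, and it is entirely deterministic. Assume (B). By Baire's theorem $D$ is bounded on some ball, so $I$ is locally bounded.

Let $D_n$ be the homogeneous function of degree $\zeta_D$ that equals $\min_{|y|=1}(D(y)+n|x-y|)$ for $|x|=1$. Each $D_n$ satisfies (A), and $D_n\uparrow D$. Let $I_n\le I$ be the corresponding value. A certificate for $D_n$ is also one for $D$. By Lemma 3 and Proposition 4, it therefore suffices to prove, at each fixed $\theta$, that
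$$I\le I_\infty:=\lim_nI_n .$$

Choose feasible pairs $(\mu_n,\rho_n)$ with $r\int D_n\,d\mu_n+e_n\to I_\infty$, where $e_n$ is the part of the cost coming from $Q,F,P$. A definite lower semicontinuous function has a positive minimum on the unit sphere. Hence $\int(|x|^{\zeta_D}+|u|^{\zeta_Q})\,d\mu_n$ and $|\rho_n|$ are bounded. Along a subsequence, $\mu_n$ converges weakly to a probability measure $\mu$, and $e_n\to e$. Since $D_n\ge D_m$ for $n\ge m$, letting $n\to\infty$ and then $m\to\infty$ gives
$$r\int D\,d\mu+e\le I_\infty. \tag{11}$$

**Case 1: $P$ is definite.** Then $\int|\xi|\,d\rho_n$ is bounded too. Along a further subsequence, $\rho_n\to\rho$ vaguely on $\mathbb R^d\times\mathbb R^d$.

Let $\psi\in C_c^2$. The bounded continuous function $B\psi$ has compact support within $\{|\xi|\le M\}$, and $\rho_n(|\xi|>M)\le C/M$. Also $|A\psi|\le C(1+|u|)$, which is uniformly integrable because $\zeta_Q>1$. So (2) passes to the limit. Discard the mass of $\rho$ on $\{\xi=0\}$, where $B\psi=0$. The resulting pair is feasible, and its cost is at most $I_\infty$ by lower semicontinuity and (11).

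**Case 2: $D$ is locally bounded.** For a feasible pair with $\int|u|\,d\mu<\infty$, identity (2) extends to all $\psi\in C_b^2$. To see this, multiply $\psi$ by a smooth cutoff $\chi(x/M)$ and use dominated convergence.

Fix $\lambda<I$ and $\phi$, and take $f$ from Lemma 2. The function $Af+lQ$ is bounded below. So the inequality $Af+rD^\phi+lQ\ge\lambda$ remains true with $D^\phi$ replaced by the bounded continuous function $\min(D^\phi,M)$, for large $M$. Integrate it against $\mu_n$, integrate (5) against $\rho_n$, add, and let $n\to\infty$. This gives
$$\lambda\le r\int D^\phi\,d\mu+e. \tag{12}$$
As $\phi$ runs through a standard approximate identity, $D^\phi\to D$ Lebesgue almost everywhere. Moreover $D^\phi\le C(1+D)$, since $D$ is comparable to $|x|^{\zeta_D}$. Thus (11), (12) and dominated convergence give $\lambda\le I_\infty$, provided that the $x$-marginal of $\mu$ is absolutely continuous.

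To check this, note that (2) gives
$$\Big|\int a:\nabla^2w\,d\mu_n\Big|\le C\big(\|w\|_\infty+\|\nabla w\|_\infty\big),\qquad w\in C_b^2,$$
and hence the same bound for $\mu$. Let $H_t$ be convolution with the $N(0,ta)$ density. Take $w=\int_0^sH_t\psi\,dt$, with $s\le1$, $\psi\in C_c^\infty$ and $0\le\psi\le1$. Then
$$\tfrac12a:\nabla^2w=H_s\psi-\psi,\qquad \|w\|_\infty\le s,\qquad\|\nabla w\|_\infty\le C\sqrt s.$$
Therefore $\int\psi\,d\mu\le C(s^{-d/2}\|\psi\|_1+\sqrt s)$. Given a compact null set $E$, take $\psi\ge\mathbf 1_E$ with $\|\psi\|_1\to0$, and then let $s\to0$. This shows $\mu(E\times\mathbb R^d)=0$ and completes the proof under (B). $\square$

## 5. Other controls, and two remarks

The variants in [1, Theorems 3.1–3.4] follow in the same way.

**No regular control.** Put $u=0$ throughout. No argument above requires a nonzero speed. The same applies to the singular problem below.

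**Singular control.** Assume that $D,Q,P$ are lower semicontinuous and definite. The jumps are replaced by $\int\gamma_t\,d\varphi_t$, with $\varphi$ nondecreasing and $\sum_i|\gamma_t^i|=1$, at cost $\varepsilon^{\beta_P}\int h_tP(\gamma_t)\,d\varphi_t$. In the linear program, $\rho$ is a measure in $(x,\gamma,s)$ with $s\ge0$. Its cost density is $hP(\gamma)$, and $B$ is replaced by
$$\widetilde Bf(x,\gamma,s)=\frac{f(x+s\gamma)-f(x)}s,\qquad \widetilde Bf(x,\gamma,0)=\gamma\cdot\nabla f(x).$$

Writing $\xi=s\gamma$ and weighting $\rho$ by $s$ turns a feasible impulse pair of finite cost, with $F=0$, into a feasible singular pair of the same cost. So the singular value is at most the impulse value with $F=0$, both for $D$ and for each $D_n$. In particular it is locally bounded. The singular values for $D_n$ increase to the one for $D$ by the argument of Case 1, since $\widetilde B\psi$ is continuous and vanishes at infinity.

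Lemma 3 allows $F=0$, so it supplies certificates at every level below the singular value. Dividing (5) by $s$, and letting $s\to0$ for the endpoint, gives $\widetilde Bf+hP\ge0$. The proof of Proposition 4 now applies, with the two sums replaced by
$$\eta\int h_qP(\gamma_q)\,d\varphi_q\qquad\text{and}\qquad\eta\int\widetilde Bf(Z_{q-},\gamma_q,\Delta\varphi_q/\eta)\,d\varphi_q .$$

**Regular control only.** Assume that $D,Q$ are lower semicontinuous and definite, and let $I^{\rm reg}$ be the value with $\rho=0$. This value is locally bounded. Indeed, let $x$ have density $\phi=\chi^m$, where $\chi\ge0$ is smooth and supported in a ball on which $D$ is bounded, and $m>\zeta_Q$ is an integer. Put $w=a\nabla\phi/(2\phi)$, and let $u=d\,w_i(x)e_i$ with $i$ uniform on $\{1,\dots,d\}$. The resulting law is feasible by integration by parts, and its cost is locally bounded in $\theta$.

Now use the auxiliary costs $D_n$, $Q$, $n\mathbf 1_{\xi\ne0}$ and $|\xi|$, with $k=h=1$. Nearly optimal pairs have $|\rho_n|=O(1/n)$, so the argument of Case 1 shows that the values increase to $I^{\rm reg}$. Lemma 3 then gives (4) locally at every level below $I^{\rm reg}$. For strategies without jumps, Proposition 4 uses only (4).

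**Remark 5 (measurability).** In the setting of the theorem, suppose that $\inf_{|u|=1}Q(u)>0$. Then (2) extends to $C_b^2$ for feasible pairs of finite cost, as in Case 2. Integrating (4) and (5) shows that $I\ge\lambda$ wherever $\lambda$ is certified. Since our certificates hold on neighbourhoods, $I$ is lower semicontinuous. Thus Assumption 2.1 of [1] is automatic.

**Remark 6 (long jumps).** Lemma 6.3(2) of [1] asserts that limits of empirical occupation measures with bounded expected cost satisfy (2). This can fail when $P=0$.

Take $d=1$, $X^\circ=W$, unit weights, $D=x^2$, $F=\mathbf 1_{\xi\neq0}$ and $u=0$. Whenever $|Z|$ reaches $1$, jump to $1/\eta$, wait for time $\eta^5$, and jump to $0$. The expected rescaled cost per unit time stays bounded, but all the jump mass escapes to infinity. The limit has $\rho=0$ on the original space, with $\mu$ carried by $[-1,1]\times\{0\}$. It violates (2) for any $\psi$ equal to $x^2$ near $[-1,1]$. The present proof is unaffected, because (5) holds for jumps of every length.
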